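\documentclass[a4paper,11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\let\phi\varphi
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\heat}{\mathsf{h}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

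\begin{document}
\title{An inverse function theorem for $\RCD$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a locally Lipschitz map from an $\RCD(K,N)$ space to a Euclidean space whose Laplacian is locally in $L^p$, where $p\ge\max\{N,2\}$. We prove that it is a locally bi-Lipschitz embedding if and only if its pull-back metric is locally uniformly positive definite. In that case the space is a manifold, and the image is locally a $C^{1,\alpha}$ submanifold whenever $p$ exceeds the dimension. The space may be collapsed, $N=\infty$ is allowed, and the condition $p\ge N$ and the bi-Lipschitz constants are optimal. This removes the isometry assumption from a theorem of Honda.
\end{abstract}

\tableofcontents

\section{Introduction}
By the inverse function theorem, a smooth map $\Phi$ from a Riemannian manifold to $\R^k$ is a locally bi-Lipschitz embedding exactly when the pull-back metric $\Phi^*g_{\R^k}$ is positive definite. Both conditions make sense on metric measure spaces with Ricci curvature bounded below, where smoothness can be replaced by an integrability condition on $\Delta\Phi$. The purpose of this paper is to show that the two conditions remain equivalent there, although no manifold structure is given in advance and the pull-back metric need not be continuous.

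\subsection{Immersions of $\RCD(K,N)$ spaces}
Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space with $K\in\R$ and $N\in[1,\infty]$, and let $g_X$ be its Riemannian metric. We always assume that $\meas$ has full support and that $X$ is not a point. For a locally Lipschitz map $\Phi=(\phi_1,\ldots,\phi_k):U\to\R^k$ on an open set $U\subset X$, the \textit{pull-back metric} and the \textit{Gram matrix} are
\begin{equation}
\Phi^*g_{\R^k}:=\sum_{i=1}^k\di\phi_i\otimes\di\phi_i,\qquad G:=\big(\langle\nabla\phi_i,\nabla\phi_j\rangle\big)_{i,j}.
\end{equation}
We call $\Phi$ an \textit{immersion} if every point has a neighbourhood on which
\begin{equation}\label{eq:ab}
a^2g_X\le\Phi^*g_{\R^k}\le b^2g_X\quad\text{$\meas$-a.e.}
\end{equation}
for some $0<a\le b<\infty$. Only the lower bound is a restriction. The immersion is \textit{isometric} if $a=b=1$. For $p\in[2,\infty]$ we call $\Phi$ \textit{$p$-regular} if it is locally Lipschitz and every point has a neighbourhood $V$ such that $\phi_i\in D(\Delta,V)$ and $\Delta\phi_i\in L^p(V,\meas)$ for all $i$. If in addition $\Delta\Phi=0$, we call $\Phi$ \textit{harmonic}.

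Honda \cite[Thm.1.1]{Honda} proved that for $N<\infty$ an $\infty$-regular \textit{isometric} immersion is a $(1+\epsilon)$-bi-Lipschitz embedding on small balls. He also proved that $U$ is then \textit{locally Reifenberg flat}, that is,
\begin{equation}\label{eq:reif}
r^{-1}\dist_{\mathrm{GH}}\big(B_r(y),B_r(0_n)\big)\to0\quad\text{as }(y,r)\to(x,0),\qquad\forall x\in U,
\end{equation}
where $n$ is the essential dimension. Hence $U$ is a topological manifold. This is a strong conclusion, since a collapsed Ricci limit space may have no manifold point \cite{HNW}. The embedding statement also holds when $\Phi^*g_{\R^k}$ is sufficiently close to $g_X$ \cite[Thm.3.4]{Honda}.

Several later works are closely related. Honda-Sire \cite{HS} studied the bi-Lipschitz property of the heat kernel embedding, and showed that a non-collapsed $\RCD(0,n)$ space with a bi-Lipschitz harmonic embedding into $\ell^2$ is Euclidean. Huang \cite{Huang} proved that a compact non-collapsed space with an isometrically immersing eigenmap is smooth. Honda-Peng \cite{HP} obtained Lipschitz embeddings with H\"older inverse under Reifenberg flatness. Recently Honda-Zhang \cite[Thm.3.9]{HZ} related the bi-Lipschitz property of maps into $\R^n$ with controlled Laplacian to a lower bound on $\det G$, by an argument based on Euclidean blow-ups.

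For general immersions the blow-ups need not be Euclidean. Indeed, for all $N>n\ge3$ there is an $\RCD(0,N)$ space of essential dimension $n$ which has a harmonic immersion and does not satisfy (\ref{eq:reif}); see Example \ref{ex:nonflat}.

\subsection{Main results}
\begin{theorem}[Inverse function theorem]\label{thm:main}
Let $(X,\dist,\meas)$ be an $\RCD(K,N)$ space with $N\in[1,\infty]$, let $U\subset X$ be open and connected, and let $\Phi:U\to\R^k$ be $p$-regular for some $p\in[2,\infty]$ with $p\ge N$. Then $\Phi$ is a locally bi-Lipschitz embedding if and only if it is an immersion.

Moreover, assume that (\ref{eq:ab}) holds on $U$. Then the rank of $G$ is $\meas$-a.e.\ equal to a constant $n$, which is the essential dimension if $N<\infty$, and the following hold.
\begin{enumerate}
\item For any $x\in U$ and any $\epsilon\in(0,a)$ there exists $r>0$ such that
\begin{equation}
(a-\epsilon)\dist(y,z)\le|\Phi(y)-\Phi(z)|\le b\,\dist(y,z),\quad\forall y,z\in B_r(x).
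\end{equation}
\item $U$ is an $n$-dimensional topological manifold without boundary.
\item If $p>n$, then every point of $U$ has a neighbourhood $V$ such that $\Phi(V)$ is an $n$-dimensional submanifold of $\R^k$ of class $C^{1,\alpha}$ for all $\alpha\in(0,1-n/p)$, and such that $n$ of the functions $\phi_i$ form a bi-Lipschitz chart on $V$.
\item If $\Phi$ is isometric, then $U$ is locally Reifenberg flat.
\end{enumerate}
\end{theorem}

The case $a=b=1$, $p=\infty$, $N<\infty$ of (1), (2) and (4) is \cite[Thm.1.1]{Honda}. The assumption $p>n$ in (3) is automatic unless $p=N=n$. For $N=\infty$ we assume neither local compactness nor a doubling property; both are consequences.

The constant $a$ in (1) is optimal by Proposition \ref{prop:converse}. The examples of Section \ref{sec:examples} show that the theorem is also sharp in the following respects.
\begin{itemize}
\item Whenever $2\le p<N\le\infty$, both (1) and (2) can fail, even for isometric immersions.
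\item The exponent $1-n/p$ cannot be increased, and for $p=N=n$ the image need not be $C^1$.
\item Statement (4) is false for general immersions.
\end{itemize}

Theorem \ref{thm:main} rests on the following global result, which describes all blow-ups.

\begin{theorem}[Harmonic immersions are global charts]\label{thm:global}
Let $(X,\dist,\meas)$ be an $\RCD(0,\infty)$ space and let $\Phi:X\to\R^k$ be a harmonic map satisfying (\ref{eq:ab}) on $X$. Then $\Phi(X)$ is an affine subspace of $\R^k$, and
\begin{equation}
a\,\dist(y,z)\le|\Phi(y)-\Phi(z)|\le b\,\dist(y,z),\quad\forall y,z\in X.
\end{equation}
\end{theorem}

\subsection{Outline of the proofs}
In Theorem \ref{thm:global} the function $\tr G$ is bounded and subharmonic. It is therefore asymptotically constant at infinity and at each point, so the corresponding tangent cones are Euclidean. The use of subharmonicity at infinity goes back to Cheeger-Colding-Minicozzi \cite{CCM}; see \cite{HKX,HS} for $\RCD$ spaces. It follows that $\Phi$ is a proper open map onto an $n$-plane.

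The main difficulty is injectivity. Among all non-injective examples we choose one which minimizes the oscillation of $\tr G$. By the strong maximum principle, every blow-up of this example has strictly smaller oscillation, even if the base points move within a bounded set. Hence the example is locally injective. As in Hadamard's global inversion theorem, it is then a covering of $\R^n$, which is a contradiction.

Statements (1), (2) and (4) of Theorem \ref{thm:main} follow by blow-up, as in \cite{Honda}. For (3) we use a tilt-excess decay in the style of De Giorgi and Allard. The decay is available only at almost Euclidean scales, so we count the other scales, in the spirit of \cite{CN}.

When $N=\infty$ we must first prove that $\meas$ is locally doubling. An immersion allows us to bound the Laplacian of any test function by its Hessian and the Hessian of $\Phi$. With Bochner's inequality, this shows that heat travels a distance $O(\sqrt t)$ in time $t$. The dimension-free Harnack inequality then gives the doubling property.

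\subsection{Organization}
Section \ref{sec:pre} collects the tools. Section \ref{sec:imm} contains the basic properties of immersions, including the doubling property. Theorems \ref{thm:global} and \ref{thm:main} are proved in Sections \ref{sec:global} and \ref{sec:local}, respectively. Section \ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:pre}
We refer to \cite{AGS14,AGMR,Gigli} and \cite[Sect.2]{Honda} for the basic theory. In this section and the next one $(X,\dist,\meas)$ is an $\RCD(K,\infty)$ space, with $K\le0$ without loss of generality. It is a complete length space, and bounded sets have finite measure. A \textit{cut-off function} for an open set $V$ is a Lipschitz function whose support is bounded and at positive distance from $X\setminus V$. The spaces $H^{1,2}(V)$ and $D(\Delta,V)$, and weak inequalities on $V$, are defined by means of such functions. We often omit $\di\meas$ from integrals.

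\subsection{Poincar\'e and weak Harnack inequalities}
We say that $\meas$ is \textit{$D$-doubling on $B_R(x)$} if $\meas(B_{2r}(y))\le D\meas(B_r(y))$ for all $y\in B_R(x)$ and $r<R$. If this holds with $R=\infty$, we call $X$ $D$-doubling. In that case $X$ is proper and metric spheres are negligible.

The existence of Wasserstein geodesics with bounded densities \cite{AGMR,Rajala} has two standard consequences.
\begin{itemize}
\item[(P1)] If $f$ is locally Lipschitz and $|\nabla f|\le L$ a.e.\ on $B_{3r}(x)$, then $f$ is $L$-Lipschitz on $B_r(x)$.
\item[(P2)] A weak local $(1,1)$-Poincar\'e inequality holds. In particular a Sobolev function with zero gradient is locally constant. Well inside a ball on which $\meas$ is doubling, the $(2,2)$-Poincar\'e inequality follows \cite{HK}.
\end{itemize}

Suppose that $K=0$ and that $X$ is $D$-doubling. Let $w\in H^{1,2}_{\mathrm{loc}}(X)$ be bounded with $\Delta w\ge0$ weakly, and put $M(y,r):=\esssup_{B_r(y)}w$. The weak Harnack inequality for supersolutions \cite[Ch.8]{BB}, applied to $M(y,\Lambda r)-w$, gives
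\begin{equation}\label{eq:weakharnack}
\fint_{B_r(y)}\big(M(y,\Lambda r)-w\big)^q\le C\big(M(y,\Lambda r)-M(y,r)\big)^q,
\end{equation}
where $q\in(0,1]$, $\Lambda>1$ and $C$ depend only on $D$. Since $M(y,\cdot)$ is monotone and bounded, we obtain
\begin{equation}\label{eq:limits}
\lim_{r\to0^+}\fint_{B_r(y)}|w-M(y,0^+)|=0,\qquad\lim_{r\to\infty}\fint_{B_r(y)}\Big|w-\esssup_Xw\Big|=0.
\end{equation}
We also obtain the strong maximum principle:
\begin{equation}\label{eq:smp}
M(y,0^+)<\esssup_Xw\quad\text{for every $y\in X$, unless $w$ is a.e.\ constant.}
\end{equation}

\subsection{Heat flow and resolvent}
The heat flow $\heat_t$ is symmetric, preserves mass, and is given pointwise by probability measures. For bounded Borel functions $f$ we have \cite{AGS14,AGMR}
\begin{equation}\label{eq:heatlip}
\Lip(\heat_tf)\le e^{-Kt}\Lip f,\qquad\Lip(\heat_tf)\le(t^{-1}+2|K|)^{1/2}\|f\|_{L^\infty}.
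\end{equation}
Wang's dimension-free Harnack inequality \cite{Wang} holds on $\RCD(K,\infty)$ spaces \cite{Li}. With the exponent $3/2$, it gives for bounded $f\ge0$
\begin{equation}\label{eq:harnack}
(\heat_tf(y))^{3/2}\le\heat_t(f^{3/2})(z)\exp\Big(\tfrac34\dist(y,z)^2(t^{-1}+2|K|)\Big),\quad\forall y,z\in X.
\end{equation}
We also use the Davies-Gaffney estimate \cite{Davies}, whose proof only needs $|\nabla\dist(A,\cdot)|\le1$:
\begin{equation}\label{eq:gaffney}
\|\heat_t1_A\|_{L^2(B)}\le\meas(A)^{1/2}e^{-\dist(A,B)^2/(4t)}.
\end{equation}

Let $R_t:=(1-t\Delta)^{-1}=\int_0^\infty e^{-\sigma}\heat_{t\sigma}\di\sigma$. If $t|K|\le1/2$, then (\ref{eq:heatlip}) gives
\begin{equation}\label{eq:reslip}
\Lip(R_tf)\le2\Lip f,\qquad\Lip(R_tf)\le Ct^{-1/2}\|f\|_{L^\infty}.
\end{equation}
Finally, let $z\in H^{1,2}(X)$ solve $z-s\Delta z=0$ weakly on $V$. Let $\eta$ be a bounded Lipschitz function supported at positive distance from $X\setminus V$. Testing with $\eta^2z$ gives
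\begin{equation}\label{eq:cacc}
\int\eta^2z^2+s\int|\nabla(\eta z)|^2=s\int z^2|\nabla\eta|^2.
\end{equation}

\subsection{Second order calculus}
A \textit{test function} is a bounded Lipschitz function $f\in D(\Delta)$ with $\Delta f\in H^{1,2}(X)$. For test functions $f,h$ we have $\langle\nabla f,\nabla h\rangle\in H^{1,2}(X)$ and
\begin{gather}
\di\langle\nabla f,\nabla h\rangle=\Hess_f(\nabla h,\cdot)+\Hess_h(\nabla f,\cdot),\label{eq:product}\\
\tfrac12\Delta|\nabla f|^2\ge|\Hess_f|^2+\langle\nabla f,\nabla\Delta f\rangle+K|\nabla f|^2\quad\text{weakly};\label{eq:bochner}
\end{gather}
see \cite{Savare} and \cite[Sect.3.3]{Gigli}. Testing (\ref{eq:bochner}) with the square of a cut-off function $\eta$ and integrating by parts gives
\begin{equation}\label{eq:hessest}
\int\eta^2|\Hess_f|^2\le C(K)\int\Big(\eta^2(\Delta f)^2+(\eta^2+|\nabla\eta|^2)|\nabla f|^2\Big).
\end{equation}
For $N<\infty$ the next lemma is well known. We give a proof which does not require cut-off functions with bounded Laplacian.

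\begin{lemma}\label{lem:localhess}
Let $B=B_R(x)$, let $r<R$, and let $f,h\in D(\Delta,B)$ be Lipschitz. Then $f$ and $h$ have Hessians in $L^2$ on $B_r(x)$, and $\langle\nabla f,\nabla h\rangle\in H^{1,2}(B_r(x))$ satisfies (\ref{eq:product}). If $\Delta f$ is Lipschitz on $B$, then (\ref{eq:bochner}) holds on $B_r(x)$.
\end{lemma}
\begin{proof}
Extend $f$ to a Lipschitz function with bounded support. For small $s$ the functions $f_s:=R_sf$ are equi-Lipschitz test functions, and $f_s\to f$ in $H^{1,2}(X)$ as $s\to0^+$. Since $\Delta f_s=(f_s-f)/s$, the function $z:=\Delta f_s-R_s(1_B\Delta f)$ solves $z-s\Delta z=0$ on $B$, and $\|z\|_{L^2}\le C/s$. For $r<r'<R$, three applications of (\ref{eq:cacc}) on nested balls give $\int_{B_{r'}(x)}z^2\le Cs$. Hence $\Delta f_s\to\Delta f$ in $L^2(B_{r'}(x))$.

By (\ref{eq:hessest}), $\Hess_{f_s}$ converges in $L^2$ on $B_r(x)$. The same estimate shows that the limit $\Hess_f$ is independent of the extension, and is the usual Hessian if $f$ is the restriction of a test function. Now (\ref{eq:product}) passes to the limit. So does (\ref{eq:bochner}), because for a cut-off function $\zeta$ for $B_r(x)$ the identity
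\[
\int\zeta\langle\nabla f,\nabla\Delta f\rangle=-\int\Delta f\,\big(\zeta\Delta f+\langle\nabla\zeta,\nabla f\rangle\big)
\]
holds both for $f$ and for $f_s$.
\end{proof}

\subsection{Convergence}\label{ss:conv}
Let $(X_j,\dist_j,x_j,\meas_j)$ be pointed $\RCD(K_j,\infty)$ spaces such that
\begin{equation}\label{eq:sequence}
K_j\to0,\qquad\meas_j(B_1(x_j))=1,\qquad\meas_j\text{ is $D$-doubling on }B_{\rho_j}(x_j),\qquad\rho_j\to\infty.
\end{equation}
By Gromov's compactness theorem and \cite[Thm.7.2]{GMS}, a subsequence converges in the pointed measured Gromov-Hausdorff (pmGH) sense to a $D$-doubling $\RCD(0,\infty)$ space $(Y,\dist,o,\meas)$. Along this subsequence the following hold; see \cite[Thm.6.3 and 6.8]{GMS} and \cite[Sect.5 and Thm.7.4]{AH}.
\begin{itemize}
\item[(C1)] A sequence which is bounded in $H^{1,2}(X_j)$ and supported in $B_R(x_j)$ has a subsequence converging $L^2$-strongly to an element of $H^{1,2}(Y)$.
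\item[(C2)] Every element of $H^{1,2}(Y)$ is an $H^{1,2}$-strong limit of elements of $H^{1,2}(X_j)$.
\item[(C3)] If $f_j$ converges $H^{1,2}$-strongly, $h_j$ is bounded in $H^{1,2}(X_j)$ and $\|h_j\|_{L^2}\to0$, then $\int\langle\nabla f_j,\nabla h_j\rangle\di\meas_j\to0$.
\item[(C4)] If finitely many sequences converge $H^{1,2}$-strongly, then their Gram matrices $\Gamma_j$ converge $L^1$-strongly to the Gram matrix $\Gamma$ of the limits. In particular
\[
\int_{B_R(x_j)}\chi(\Gamma_j)\di\meas_j\to\int_{B_R(o)}\chi(\Gamma)\di\meas
\]
for every $R$ and every continuous function $\chi$ of at most linear growth.
\end{itemize}
Taking for $\chi$ the distance from a closed set, we see that any closed condition satisfied by $\Gamma_j$ a.e.\ on $B_R(x_j)$ is satisfied by $\Gamma$ a.e.\ on $B_R(o)$. The next lemma is a variant of \cite[Thm.4.4]{AH2}, where $N<\infty$.

\begin{lemma}\label{lem:strong}
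Let $u_j\in D(\Delta,B_R(x_j))$ be bounded in $H^{1,2}(B_R(x_j))$ with $\|\Delta u_j\|_{L^2(B_R(x_j))}\to0$, and let $r<R$. After passing to a subsequence, there are $\tilde u_j\in H^{1,2}(X_j)$, equal to $u_j$ on $B_r(x_j)$, which converge $H^{1,2}$-strongly to a function $u$ with $\Delta u=0$ on $B_r(o)$.
\end{lemma}
\begin{proof}
Take equi-Lipschitz cut-off functions $\eta_j,\zeta_j$ for $B_R(x_j)$ with values in $[0,1]$, such that $\eta_j=1$ on $B_r(x_j)$ and $\zeta_j=1$ on the support of $\eta_j$. By (C1) we may assume that $\zeta_ju_j$ converges $L^2$-strongly to some $u\in H^{1,2}(Y)$. Let $w_j\to u$ be given by (C2). Then $z_j:=\zeta_ju_j-w_j$ is bounded in $H^{1,2}$ and $\|z_j\|_{L^2}\to0$. By (C3),
\[
\int\eta_j|\nabla z_j|^2=-\int\eta_jz_j\Delta u_j-\int\langle\nabla w_j,\nabla(\eta_jz_j)\rangle-\int z_j\langle\nabla z_j,\nabla\eta_j\rangle\to0.
\]
Thus $\tilde u_j:=w_j+\eta_jz_j$ converges $H^{1,2}$-strongly to $u$.

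Let $f$ be a cut-off function for $B_r(o)$, and let $f_j\to f$ be given by (C2). After multiplying by cut-off functions we may assume that $f_j$ is supported in $B_{r'}(x_j)$ for some $r'<r$; by (C4) this changes $f_j$ by $o(1)$ in $H^{1,2}$. Then $\int\langle\nabla u,\nabla f\rangle=-\lim_j\int f_j\Delta u_j=0$.
\end{proof}

\section{Immersion}\label{sec:imm}
For a vector field $v$ put $\di\Phi(v):=(\langle\nabla\phi_i,v\rangle)_{i=1}^k$. Then (\ref{eq:ab}) means $a|v|\le|\di\Phi(v)|\le b|v|$ for all $v$. Since gradients generate the tangent module, it suffices to check this for $v=\nabla f$ with $f\in H^{1,2}(X)$.

\subsection{Basic properties}
We begin with the easy implication of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:converse}
Let $V\subset X$ be open, and let $\Phi:V\to\R^k$ be a Lipschitz map with $|\Phi(y)-\Phi(z)|\ge a\,\dist(y,z)$ for all $y,z\in V$. Then $\Phi^*g_{\R^k}\ge a^2g_X$ on $V$.
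\end{proposition}
\begin{proof}
Let $f$ be Lipschitz, let $B\subset V$ be a ball, and put $\ell:=\Lip(f|_B)$. On $B$ we can write $f=F\circ\Phi$ with an $(\ell/a)$-Lipschitz function $F$ on $\R^k$. Its mollifications satisfy
\[
\langle\nabla(F_\sigma\circ\Phi),\nabla f\rangle\le(\ell/a)|\di\Phi(\nabla f)|,
\]
and $\nabla(F_\sigma\circ\Phi)\to\nabla f$ weakly in $L^2$ on $B$. Letting $B$ run through a countable base, we get $a|\nabla f|^2\le\mathrm{lip}^*f\,|\di\Phi(\nabla f)|$ a.e.\ on $V$, where $\mathrm{lip}^*f$ is the asymptotic Lipschitz constant. Every $f\in H^{1,2}(X)$ is an $H^{1,2}$-limit of Lipschitz functions $f_j$ with $\mathrm{lip}^*f_j\to|\nabla f|$ in $L^2$ \cite{AGS13}. Hence $a|\nabla f|\le|\di\Phi(\nabla f)|$.
\end{proof}

Under (\ref{eq:ab}), the spectrum of $G=\di\Phi\,(\di\Phi)^*$ lies in $\{0\}\cup[a^2,b^2]$. Let $G^+$ be the pseudo-inverse of $G$. Then $P:=GG^+$ is the orthogonal projection onto the image of $\di\Phi$. Since $\di\Phi$ is injective, every vector field satisfies
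\begin{equation}\label{eq:frame}
v=\sum_{i,j}G^+_{ij}\langle v,\nabla\phi_j\rangle\nabla\phi_i.
\end{equation}
Thus the rank of $G$ is the local dimension of the tangent module. For $N<\infty$ this is the essential dimension \cite{BS,GP}.

\begin{lemma}\label{lem:trace}
Let $\Phi:U\to\R^k$ be $2$-regular and satisfy (\ref{eq:ab}). Then the rank of $G$ is locally constant, and every test function $u$ satisfies
\begin{equation}\label{eq:trace}
|\Delta u-\tr\Hess_u|\le C(k,a,b)\big(|\Hess_\Phi|+|\Delta\Phi|\big)|\nabla u|\quad\text{a.e.\ on }U,
\end{equation}
where $|\Hess_\Phi|^2:=\sum_i|\Hess_{\phi_i}|^2$.
\end{lemma}
\begin{proof}
The pseudo-inverse is a Lipschitz function on the symmetric matrices with spectrum in $\{0\}\cup[a^2,b^2]$. By Lemma \ref{lem:localhess}, $G$ and $G^+$ are therefore locally in $H^{1,2}$, with gradients bounded by $C|\Hess_\Phi|$. The rank $\tr P$ is an integer-valued Sobolev function. It has zero gradient, so it is locally constant by (P2).

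By (\ref{eq:frame}), $\nabla u=\sum_ic_i\nabla\phi_i$, where $c_i:=\sum_jG^+_{ij}\langle\nabla u,\nabla\phi_j\rangle$ is bounded and locally in $H^{1,2}$. Hence
\[
\Delta u=\sum_i\big(\langle\nabla c_i,\nabla\phi_i\rangle+c_i\Delta\phi_i\big).
\]
Expand $\nabla c_i$ using (\ref{eq:product}). The terms containing $\Hess_u$ add up to $\sum_{i,j}G^+_{ij}\Hess_u(\nabla\phi_j,\nabla\phi_i)=\tr\Hess_u$. The other terms are bounded by the right-hand side of (\ref{eq:trace}).
\end{proof}

\subsection{Doubling property}
The next result is needed only for $N=\infty$, where it replaces the Bishop-Gromov inequality.

\begin{proposition}[Immersion implies doubling]\label{prop:doubling}
Let $\Phi:U\to\R^k$ be $\infty$-regular and satisfy (\ref{eq:ab}).
\begin{enumerate}
\item For any $x\in U$ there exist $D,\rho>0$ such that $\meas$ is $D$-doubling on $B_\rho(x)$.
\item If $K=0$, $U=X$ and $\Delta\Phi=0$, then $X$ is $D(k,a,b)$-doubling.
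\end{enumerate}
\end{proposition}
\begin{proof}
\textit{Setting for (1).} Write $B_\rho:=B_\rho(x)$. After rescaling we may assume that $K=-1$, and that $\Phi$ is Lipschitz with bounded Laplacian on $B_5$. Put $F:=1_{B_5}\Delta\Phi$. The map $\Phi+\sigma R_\sigma F$ has Laplacian $R_\sigma F$ on $B_5$, and $\Lip(\sigma R_\sigma F)\le C\sqrt\sigma$ by (\ref{eq:reslip}). For small $\sigma$ it still satisfies (\ref{eq:ab}), with other constants. So we may assume that $\Delta\Phi$ is Lipschitz on $B_5$. We take $y\in B_{1/10}$, $r\in(0,1]$ and $t\in(0,1/2]$. All constants will be independent of $y,r,t$.

\textit{Setting for (2).} Once (1) is known, $X$ is locally compact and hence proper, so weak inequalities can be checked locally. We take arbitrary $y\in X$ and $r,t>0$. All constants will depend only on $k,a,b$.

\smallskip
\textit{Step 1: a differential inequality.} Put
\[
f:=(r-\dist(y,\cdot))_+,\quad u:=R_tf,\quad v:=u-f=t\Delta u,\quad W:=|\nabla u|^2+\tr G,\quad s:=t/2.
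\]
Then $u$ is a test function, $\Lip u\le2$, $\Lip v\le3$, $|v|\le r$ and $0\le W\le C$. Bochner's inequality for $u$ and for the $\phi_i$, and (\ref{eq:trace}), give
\[
\tfrac12\Delta W\ge|\Hess_u|^2+|\Hess_\Phi|^2-C/t,\qquad v^2/t^2\le C\big(|\Hess_u|^2+|\Hess_\Phi|^2+|\Delta\Phi|^2\big).
\]
Therefore
\begin{equation}\label{eq:diffineq}
v^2\le C_1t^2\Delta W+C_1t
\end{equation}
holds weakly on $B_4$ in case (1), and on $X$ in case (2).

\smallskip
\textit{Step 2: we claim that}
\begin{equation}\label{eq:claim}
R_s(v^2)(y)\le Ct.
\end{equation}

Consider case (1). Let $h\in L^2(X)$ be bounded and non-negative, and let it vanish on $B_1$. For $y'\in B_{1/10}$ and $\sigma>0$, average (\ref{eq:harnack}) over $z\in B_{1/10}$. H\"older's inequality, the bound $\heat_\sigma1_{B_{1/10}}\le1$ and (\ref{eq:gaffney}) give
\begin{align*}
(\heat_\sigma h(y'))^{3/2}&\le Ce^{3/(100\sigma)}\int h^{3/2}\,\heat_\sigma1_{B_{1/10}}\\
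&\le Ce^{3/(100\sigma)}\|h\|_{L^2}^{3/2}\,\|\heat_\sigma1_{B_{1/10}}\|_{L^2(X\setminus B_1)}^{1/2}
\le Ce^{-7/(100\sigma)}\|h\|_{L^2}^{3/2}.
\end{align*}
So $\heat_\sigma h\le C\sigma\|h\|_{L^2}$ on $B_{1/10}$ for all $\sigma>0$, and hence $R_sh\le Cs\|h\|_{L^2}$ there.

Let $\mu$ be any bounded probability density vanishing outside $B_{1/10}$. Then $\psi:=R_s\mu$ is a Lipschitz probability density. By duality, and then by (\ref{eq:cacc}),
\begin{equation}\label{eq:tail}
\|\psi\|_{L^2(X\setminus B_1)}+\|\nabla\psi\|_{L^2(X\setminus B_2)}\le Cs,
\end{equation}
with $C$ independent of $\mu$. Put $\eta:=\min\{1,(3-\dist(x,\cdot))_+\}$. Since $|\Delta u|\le1/t$, (\ref{eq:product}) and (\ref{eq:hessest}) give $\|\nabla W\|_{L^2(B_4)}\le C/t$. Using $s\Delta\psi=\psi-\mu$ and (\ref{eq:tail}), we find
\[
-\int\langle\nabla(\eta\psi),\nabla W\rangle=\frac1s\int\eta W(\psi-\mu)+\int\langle\nabla\eta,W\nabla\psi-\psi\nabla W\rangle\le\frac Ct.
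\]
Testing (\ref{eq:diffineq}) with $\eta\psi$ thus gives $\int\eta\psi v^2\le Ct$. Moreover $\int(1-\eta)\psi v^2\le Ct$ by (\ref{eq:tail}), because $|v|\le1$ and $\|v\|_{L^2}\le2\meas(B_2)^{1/2}$. Hence $\int\mu R_s(v^2)=\int\psi v^2\le Ct$. Since $\mu$ is arbitrary and $R_s(v^2)$ is continuous, (\ref{eq:claim}) follows.

Consider case (2). Put $z:=R_s(v^2)+2C_1tW-C_2t$. If $C_2$ is large, then $z-s\Delta z\le0$ on $X$ by (\ref{eq:diffineq}). Let $e_R\in H^{1,2}_0(B_R(y))$ solve $e_R-s\Delta e_R=1$ on $B_R(y)$. Since $z$ is bounded, the weak maximum principle gives $z\le\|z\|_{L^\infty}(1-e_R)$. As $R\to\infty$, $e_R$ increases to $R_s1=1$. So $z\le0$, and (\ref{eq:claim}) follows again.

\smallskip
\textit{Step 3: conclusion.} The resolvent identity reads $R_tf-R_{t/2}f=\frac12R_sv$. By Jensen's inequality and (\ref{eq:claim}), $|R_tf-R_{t/2}f|(y)\le C\sqrt t$. We sum this over $t,t/2,t/4,\ldots$. Since $R_\tau f(y)\to f(y)=r$ as $\tau\to0^+$, we obtain
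\[
r\,R_t1_{X\setminus B_r(y)}(y)\le f(y)-R_tf(y)\le A\sqrt t
\]
with a constant $A\ge1$. Choose $t=(r/4A)^2$. Then $R_t1_{B_r(y)}(y)\ge3/4$. Since $\int_0^{1/4}e^{-\sigma}\di\sigma<1/4$, there is $\tau\ge t/4$ with $\heat_\tau1_{B_r(y)}(y)\ge1/2$. By (\ref{eq:harnack}), $\heat_\tau1_{B_r(y)}\ge1/D$ on $B_{2r}(y)$, where $D$ depends only on $A$. Integrating and using the conservation of mass gives $\meas(B_{2r}(y))\le D\meas(B_r(y))$.
\end{proof}

\section{Harmonic immersion}\label{sec:global}
\subsection{Compactness}
Fix $D,k,n,a,b$.

\begin{definition}
Let $\mathcal C=\mathcal C(D,k,n,a,b)$ be the class of triples $(Y,o,\Psi)$ with the following properties. The space $(Y,\dist,o,\meas)$ is a pointed $D$-doubling $\RCD(0,\infty)$ space with $\meas(B_1(o))=1$. The map $\Psi:Y\to\R^k$ is harmonic, vanishes at $o$, satisfies (\ref{eq:ab}), and has Gram matrix of rank $n$ a.e.

A sequence $(X_j,x_j,\Phi_j)$ is \textit{admissible} if (\ref{eq:sequence}) holds, each $\Phi_j:B_{\rho_j}(x_j)\to\R^k$ is $2$-regular, vanishes at $x_j$, satisfies (\ref{eq:ab}) and has Gram matrix $G_j$ of rank $n$ a.e., and $\|\Delta\Phi_j\|_{L^2(B_R(x_j))}\to0$ for every $R$.
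\end{definition}

The \textit{rescaling at $(y,r)$} of a space $X$ with a map $\Phi$ is the space $(X,r^{-1}\dist,y,\meas(B_r(y))^{-1}\meas)$ with the map $r^{-1}(\Phi-\Phi(y))$. Rescaling does not change the Gram matrix, and it preserves $\mathcal C$. Every sequence in $\mathcal C$ is admissible.

\begin{proposition}[Compactness for immersions]\label{prop:compact}
Every admissible sequence has a subsequence which converges to some $(Y,o,\Psi)\in\mathcal C$ in the following sense. The spaces pmGH-converge, the maps converge locally uniformly, and
\begin{equation}\label{eq:gramconv}
\int_{B_R(x_j)}\chi(G_j)\di\meas_j\to\int_{B_R(o)}\chi(G)\di\meas
\end{equation}
for all $R$ and all continuous $\chi$, where $G$ is the Gram matrix of $\Psi$.
\end{proposition}
\begin{proof}
By (P1), $\Phi_j$ is $b$-Lipschitz on $B_{\rho_j/3}(x_j)$. So the spaces and the maps subconverge to some $Y$ and $\Psi$. By Lemma \ref{lem:strong} and (C4), $\Psi$ is harmonic and (\ref{eq:gramconv}) holds. The symmetric matrices of rank $n$ with spectrum in $\{0\}\cup[a^2,b^2]$ form a closed set $\mathcal S$, so $G\in\mathcal S$ a.e. This gives the rank and the upper bound in (\ref{eq:ab}).

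For the lower bound, let $f\in H^{1,2}(Y)$ and take $f_j\to f$ as in (C2). The inequality $|\di\Phi_j(\nabla f_j)|^2\ge a^2|\nabla f_j|^2$ is a closed condition on the Gram matrix of $(\Phi_j,f_j)$. It therefore passes to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
We split the proof into three lemmas. Call $(Y,o,\Psi)\in\mathcal C$ \textit{flat} if $(Y,o)$ is isometric to $(\R^n,0_n)$ with a multiple of the Lebesgue measure, and $\Psi$ is linear. In that case $|\Psi(v)|\ge a|v|$ for all $v\in\R^n$.

\begin{lemma}\label{lem:flat}
Let $(Y,o,\Psi)\in\mathcal C$.
\begin{enumerate}
\item $\Psi(Y)$ is contained in an $n$-dimensional linear subspace.
\item If $\tr G$ is a.e.\ constant, then $(Y,o,\Psi)$ is flat.
\item For fixed $y\in Y$, every limit of rescalings at $(y,r_j)$ with $r_j\to0$ or $r_j\to\infty$ is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\xi\in\R^k$, the function $G(\xi,\xi)=|\nabla(\xi\cdot\Psi)|^2$ is bounded, and it is subharmonic by Lemma \ref{lem:localhess}. By (\ref{eq:limits}) and polarization there is a constant matrix $G_\infty$ such that
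\[
\lim_{r\to\infty}\fint_{B_r(o)}|G-G_\infty|=0,\qquad G\le G_\infty\quad\text{a.e.}
\]
The first relation shows that $G_\infty\in\mathcal S$, so $G_\infty$ has rank $n$. The second shows that $\xi\cdot\Psi\equiv0$ for $\xi\in\ker G_\infty$. This proves (1).

If $\tr G$ is constant, then it equals $\tr G_\infty$, and hence $G=G_\infty$ a.e. Bochner's inequality gives $\Hess_\Psi=0$. By Lemma \ref{lem:trace}, $\Delta u=\tr\Hess_u$ for all test functions $u$, so $(\Delta u)^2\le n|\Hess_u|^2$. Thus (\ref{eq:bochner}) shows that $Y$ is an $\RCD(0,n)$ space (see \cite[Prop.2.2]{BG}). There are $n$ linear combinations of the components of $\Psi$ which have orthonormal gradients and span all the components. By the splitting theorem (\cite{Gigli13}, \cite[Lem.1.21]{ABS}) they are the coordinates of an isomorphism of $Y$ with $\R^n$. This proves (2).

By (\ref{eq:limits}) for $w=\tr G$ and by (\ref{eq:gramconv}), the limits in (3) have Gram matrices of constant trace. So (3) follows from (2).
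\end{proof}

By (1) we may regard any member of $\mathcal C$ as a map into $\R^n$. In the next two lemmas we assume $k=n$.

\begin{lemma}\label{lem:open}
If $(Y,o,\Psi)\in\mathcal C$, then $\Psi:Y\to\R^n$ is proper, and
\begin{equation}\label{eq:open}
\Psi(B_r(x))\supset B_{ar}(\Psi(x)),\quad\forall x\in Y,\ \forall r>0.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $r_j:=\dist(o,y_j)\to\infty$ while $\Psi(y_j)$ stays bounded. Then a limit of the rescalings at $(o,r_j)$ vanishes at a point at distance $1$ from the base point. This is impossible, because the limit is flat. Thus $\Psi$ is proper.

Let $z\in B_{ar}(\Psi(x))$, and choose $a'\in(0,a)$ with $|z-\Psi(x)|<a'r$. Since $Y$ is proper, the function
\[
F:=|\Psi-z|+a'\dist(x,\cdot)
\]
attains its minimum at some point $y$. From $F(y)\le F(x)$ we get $y\in B_r(x)$. Suppose $\Psi(y)\ne z$, and let $e$ be the unit vector pointing from $\Psi(y)$ to $z$. A limit of rescalings at $(y,r_j)$, $r_j\to0$, is a linear isomorphism of $\R^n$ whose inverse has norm at most $1/a$. So along a subsequence there are $y_j\in Y$ with
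\[
\Psi(y_j)-\Psi(y)=r_j(e+o(1)),\qquad\dist(y,y_j)\le r_j(a^{-1}+o(1)).
\]
Then $F(y_j)-F(y)\le r_j(-1+a'/a+o(1))<0$ for large $j$, a contradiction. Hence $\Psi(y)=z$.
\end{proof}

\begin{lemma}\label{lem:injective}
If $(Y,o,\Psi)\in\mathcal C$, then $\Psi$ is injective.
\end{lemma}
\begin{proof}
Let $\mathcal N\subset\mathcal C$ consist of the triples for which $\Psi(o')=0$ at some point $o'$ with $\dist(o,o')=1$. Any non-injective member of $\mathcal C$ has a rescaling in $\mathcal N$. So we suppose that $\mathcal N\ne\emptyset$ and derive a contradiction. Put
\[
\omega(\Psi):=\esssup_Y\tr G-\essinf_Y\tr G.
\]
By Proposition \ref{prop:compact}, $\mathcal N$ is sequentially compact. By (\ref{eq:gramconv}), $\omega$ is lower semicontinuous. Hence $\omega$ attains its minimum over $\mathcal N$ at some $(Y,o,\Psi)$. This triple is not flat, so the subharmonic function $w:=\tr G$ is not constant by Lemma \ref{lem:flat}.

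We claim that $\Psi$ is locally injective. Otherwise there are $y\in Y$ and points $y_j\ne y_j'$, both converging to $y$, with $\Psi(y_j)=\Psi(y_j')$. The rescalings at $(y_j,\dist(y_j,y_j'))$ belong to $\mathcal N$, and they subconverge to some $(\hat Y,\hat o,\hat\Psi)\in\mathcal N$. For any $R,\rho>0$, the rescaled ball of radius $R$ is contained in $B_\rho(y)$ when $j$ is large. Hence, in the notation of (\ref{eq:smp}), the Gram matrix $\hat G$ of $\hat\Psi$ satisfies
\[
\essinf_Yw\le\tr\hat G\le M(y,0^+)<\esssup_Yw\quad\text{a.e.\ on }\hat Y.
\]
Thus $\omega(\hat\Psi)<\omega(\Psi)$. This contradicts minimality and proves the claim.

By the claim and Lemma \ref{lem:open}, $\Psi$ is a proper local homeomorphism onto $\R^n$, hence a covering map. Since $Y$ is connected and $\R^n$ is simply connected, $\Psi$ is injective. This contradicts $(Y,o,\Psi)\in\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
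By Lemma \ref{lem:trace} and Proposition \ref{prop:doubling}, any rescaling of $X$ and $\Phi$ belongs to $\mathcal C(D,k,n,a,b)$ for some $D$ and $n$. By Lemma \ref{lem:flat} we may assume $k=n$. Then $\Phi$ is onto by (\ref{eq:open}), and injective by Lemma \ref{lem:injective}. If $r=\dist(y,z)>0$, then $\Phi(z)\notin\Phi(B_r(y))$, so (\ref{eq:open}) gives $|\Phi(y)-\Phi(z)|\ge ar$. The upper bound follows from (P1).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:local}
A locally bi-Lipschitz embedding is an immersion by Proposition \ref{prop:converse}. The converse follows from statement (1), applied on small balls. So from now on we assume (\ref{eq:ab}) on $U$. The assertion on the rank follows from Lemma \ref{lem:trace} and the discussion preceding it. Fix $x\in U$.

\subsection{Bi-Lipschitz embedding and manifold structure}
The measure is $D$-doubling on a ball around $x$ for some $D$. This follows from the Bishop-Gromov inequality if $N<\infty$, and from Proposition \ref{prop:doubling} if $N=\infty$. Put
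\begin{equation}\label{eq:delta}
\delta(y,r):=r\Big(\fint_{B_r(y)}|\Delta\Phi|^2\Big)^{1/2}\le r\,\meas(B_r(y))^{-1/p}\,\|\Delta\Phi\|_{L^p(B_r(y))}.
\end{equation}
Then $\delta(y,r)\to0$ as $(y,r)\to(x,0)$. This is clear for $p=\infty$. For $p<\infty$ we have $\meas(B_r(y))\ge cr^N\ge cr^p$ by the Bishop-Gromov inequality, and the last factor in (\ref{eq:delta}) tends to zero.

Consequently the rescalings at any sequence $(y_j,r_j)\to(x,0)$ are admissible. We call their limits \textit{blow-ups at $x$}. By Section \ref{sec:global}, every blow-up maps onto an $n$-plane and satisfies the inequalities of Theorem \ref{thm:global}.

\begin{proof}[Proof of (1)]
The upper bound follows from (P1). If the lower bound fails on every ball around $x$, there are $y_j,z_j\to x$ with $|\Phi(y_j)-\Phi(z_j)|<(a-\epsilon)\dist(y_j,z_j)$. A blow-up $(Y,o,\Psi)$ along $(y_j,\dist(y_j,z_j))$ then has a point $o'$ with $\dist(o,o')=1$ and $|\Psi(o')|\le a-\epsilon$. This contradicts Theorem \ref{thm:global}.
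\end{proof}

\begin{proof}[Proof of (2)]
Adding a zero component, we may assume $k>n$. Choose a compact ball $\overline B$ centered at $x$ on which $\Phi$ is bi-Lipschitz, and put $\Sigma:=\Phi(\overline B)$. Let $(Y,o,\Psi)$ be a blow-up along $(y_j,r_j)$. By the lower Lipschitz bound, the points of $\Sigma$ within distance $Rr_j$ of $\Phi(y_j)$ come from $B_{CRr_j}(y_j)$. Hence $r_j^{-1}(\Sigma-\Phi(y_j))$ converges in the local Hausdorff sense to the $n$-plane $\Psi(Y)$.

Since the sequence was arbitrary, the following holds for any $\epsilon>0$. For all $w\in\Sigma$ close to $\Phi(x)$ and all small $r$, the set $\Sigma$ is $\epsilon r$-Hausdorff close in $B_r(w)$ to an $n$-plane through $w$. By Reifenberg's topological disk theorem \cite{Reifenberg}, a neighbourhood of $\Phi(x)$ in $\Sigma$ is homeomorphic to $\R^n$. So is its preimage in $\overline B$.
\end{proof}

\begin{proof}[Proof of (4)]
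If $a=b=1$, then every blow-up has $\tr G=n$, so it is flat by Lemma \ref{lem:flat}. This gives (\ref{eq:reif}).
\end{proof}

\subsection{Regularity of the image}
Define the \textit{tilt excess} by
\[
E(y,r)^2:=\min_Q\fint_{B_r(y)}\tr(QG)=\min_Q\fint_{B_r(y)}|\nabla(Q\Phi)|^2,
\]
where $Q$ ranges over the orthogonal projections of $\R^k$ of rank $k-n$. We call $(y,r)$ \textit{$\epsilon$-good} if there is $c\in[0,kb^2]$ such that
\[
\int_{B_{r/\epsilon}(y)}|\tr G-c|<\epsilon\,\meas(B_r(y)).
\]

\begin{lemma}[Decay at good scales]\label{lem:decay}
For any $\kappa\in(0,1/2)$ there exist $\theta,\epsilon,\rho\in(0,1)$ such that every $\epsilon$-good pair with $y\in B_\rho(x)$ and $r<\rho$ satisfies
\begin{equation}\label{eq:decay}
\meas(B_{\theta r}(y))\ge\theta^{n+\kappa}\meas(B_r(y)),\qquad E(y,\theta r)\le\theta^{1-\kappa}E(y,r)+\epsilon^{-1}\delta(y,r).
\end{equation}
\end{lemma}
\begin{proof}
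The number $\theta=\theta(n,\kappa)\le1/4$ is chosen at the end. Suppose that for $\epsilon=1/j$ and $\rho=1/j^2$ there is a pair $(y_j,r_j)$ violating the statement. Let $(X_j,x_j,\Phi_j)$ be the rescalings, and pass to a blow-up $\Psi$. Its Gram matrix has constant trace, so it is flat. The volume ratios converge to $\theta^n$, so for large $j$ it is the second inequality which fails.

Put $E_j:=E(y_j,r_j)$. Then $E_j\to0$, because the limit Gram matrix is constant of rank $n$. Doubling gives $E(y_j,\theta r_j)\le C(D,\theta)E_j$. Hence $E_j>0$ and $\delta(y_j,r_j)/E_j\to0$. Let $Q_j$ realize $E_j$, and put
\[
u_j:=E_j^{-1}\Big(Q_j\Phi_j-\fint_{B_1(x_j)}Q_j\Phi_j\Big).
\]
Then $\int_{B_1(x_j)}|\nabla u_j|^2=1$ and $\|\Delta u_j\|_{L^2(B_1(x_j))}\to0$. By (P2) and Lemma \ref{lem:strong}, a subsequence converges strongly on $B_{1/2}$ to a harmonic map $u:B_{1/2}(0_n)\to\R^k$ with $\int_{B_{1/2}}|\nabla u|^2\le1$. So $|\nabla u-\nabla u(0)|^2\le C(n)\theta^2$ on $B_\theta(0_n)$.

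Since $\Psi$ is linear and injective, there is a $k\times k$ matrix $A$ with $\nabla(A\Psi)=\nabla u(0)$. Put $T_j:=Q_j(I-E_jA)$. Then $\nabla(T_j\Phi_j)=E_jQ_j\nabla(u_j-A\Phi_j)$, and (C4) gives for large $j$
\[
\fint_{B_\theta(x_j)}|\nabla(T_j\Phi_j)|^2\le2C(n)\theta^2E_j^2.
\]
For large $j$ the matrix $T_j$ has rank $k-n$, and its non-zero singular values tend to $1$. Thus the orthogonal projection onto $(\ker T_j)^\perp$ is at most $2T_j^{\,t}T_j$. Using it as a competitor, we get $E(y_j,\theta r_j)^2\le4C(n)\theta^2E_j^2$. This is a contradiction if $4C(n)\theta^{2\kappa}\le1$.
\end{proof}

\begin{lemma}[Most scales are good]\label{lem:count}
For any $\theta,\epsilon\in(0,1)$ there exists $L_0\in\mathbb N$ with the following property. For any $L\in\mathbb N$ there exists $\rho>0$ such that, if $y\in B_\rho(x)$ and $r<\rho$, then at most $L_0$ of the pairs $(y,\theta^ir)$, $0\le i<L$, are not $\epsilon$-good.
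\end{lemma}
\begin{proof}
First let $(Y,o,\Psi)\in\mathcal C$, and apply (\ref{eq:weakharnack}) to $w=\tr G\in[0,kb^2]$. If $(o,\theta^i)$ is not $\epsilon$-good, then
\[
M(o,\Lambda\theta^i/\epsilon)-M(o,\theta^i/\epsilon)\ge c(D,k,b,\epsilon)>0.
\]
The intervals $[\theta^i/\epsilon,\Lambda\theta^i/\epsilon]$ have bounded overlap, and $M(o,\cdot)$ is monotone with values in $[0,kb^2]$. So there are at most $L_0=L_0(D,k,b,\epsilon,\theta)$ such indices $i$.

If the lemma fails for some $L$, then there are $(y_j,r_j)\to(x,0)$ and a fixed set $J$ of $L_0+1$ indices such that no $(y_j,\theta^ir_j)$, $i\in J$, is $\epsilon$-good. In a blow-up, $(o,\theta^i)$ is $\epsilon$-good for some $i\in J$. By (\ref{eq:gramconv}), so is $(y_j,\theta^ir_j)$ for some large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of (3)]
Let $\alpha\in(0,1-n/p)$. Choose $\kappa>0$ with $\alpha<1-2\kappa$ and $\alpha\le1-(n+2\kappa)/p$. Take $\theta,\epsilon$ from Lemma \ref{lem:decay} and $L_0$ from Lemma \ref{lem:count}. By doubling there is $C_0\ge1$ such that
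\[
\meas(B_{\theta r}(y))\ge C_0^{-1}\theta^{n+\kappa}\meas(B_r(y)),\qquad E(y,\theta r)\le C_0\theta^{1-\kappa}E(y,r)
\]
for all $(y,r)$ close to $(x,0)$, good or not. Choose $L$ with $C_0^{L_0}\le\theta^{-\kappa L}$, and put $\Theta:=\theta^L$. We apply (\ref{eq:decay}) at the good scales among $r,\theta r,\ldots,\theta^{L-1}r$, and the last inequalities at the others. Since $\delta(y,\theta^ir)\le C\delta(y,r)$ for $i<L$, this gives
\[
\meas(B_{\Theta r}(y))\ge\Theta^{n+2\kappa}\meas(B_r(y)),\qquad E(y,\Theta r)\le\Theta^{1-2\kappa}E(y,r)+C\delta(y,r)
\]
for all $(y,r)$ close to $(x,0)$. Iterating the first inequality gives $\meas(B_r(y))\ge cr^{n+2\kappa}$. Hence $\delta(y,r)\le Cr^\alpha$ by (\ref{eq:delta}). Iterating the second one now gives
\begin{equation}\label{eq:campanato}
E(y,r)\le Cr^\alpha,
\end{equation}
uniformly for $(y,r)$ close to $(x,0)$.

Recall that $a^2P\le G\le b^2P$. For an orthogonal projection $Q$ of rank $k-n$ we have $\tr(QP)=\frac12|P-(I-Q)|^2$. So (\ref{eq:campanato}) is Campanato's condition for $P$. By the usual telescoping argument, $P$ has an $\alpha$-H\"older representative near $x$. Putting $Q_y:=I-P(y)$, we obtain $|\nabla(Q_y\Phi)|\le C\dist(y,\cdot)^\alpha$ a.e. By (P1),
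\begin{equation}\label{eq:taylor}
|Q_y(\Phi(z)-\Phi(z'))|\le Cr^\alpha\dist(z,z'),\quad\forall z,z'\in B_r(y),
\end{equation}
for $(y,r)$ close to $(x,0)$.

By (1) and (\ref{eq:taylor}) with $y=x$, the map $P(x)\Phi$ is a bi-Lipschitz embedding of a small ball $V$ around $x$ into the $n$-plane $\operatorname{Im}P(x)$. Its image is open by (2) and invariance of domain. Thus $\Phi(V)$ is the graph of a Lipschitz map $F$ over an open set. For $y\in V$, the plane $\operatorname{Im}P(y)$ is the graph of a linear map $A_y$ which depends $\alpha$-H\"older continuously on $y$. By (\ref{eq:taylor}), $F$ is differentiable at $P(x)\Phi(y)$ with derivative $A_y$. Hence $F$ is of class $C^{1,\alpha}$.

Since $x$ and $\alpha$ were arbitrary, the asserted regularity holds on every open set on which $\Phi$ is an embedding. Finally, some projection onto $n$ of the coordinates of $\R^k$ is injective on $\operatorname{Im}P(x)$. It is a $C^1$ chart of $\Phi(V)$ near $\Phi(x)$. So the corresponding $n$ functions $\phi_i$ form a bi-Lipschitz chart near $x$.
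\end{proof}

\section{Examples}\label{sec:examples}
\begin{example}[The condition $p\ge N$ is necessary]
Let $2\le p<N\le\infty$ and $X=[0,\infty)$. Put $\meas=t^{N-1}\di t$ if $N<\infty$, and $\meas=e^{-1/t}\di t$ if $N=\infty$. This is an $\RCD(0,N)$ space. Let $\gamma(t):=(2\pi)^{-1}(e^{2\pi it}-1)\in\mathbb C=\R^2$. Define $\Phi$ on $U=[0,1)$ by $\Phi(0)=0$ and
\[
\Phi(t):=2^{-j}\gamma(2^jt),\quad t\in[2^{-j},2^{1-j}),\ j\ge1.
\]
On $(0,1)$ this map is locally $C^{1,1}$, with $|\Phi'|=1$ and $|\Phi''|\le4\pi/t$. The density vanishes at $0$, so integration by parts produces no boundary term. We get $|\Delta\Phi|\le C/t$ if $N<\infty$, and $|\Delta\Phi|\le C/t^2$ if $N=\infty$. In both cases $\Phi$ is a $p$-regular isometric immersion. However $\Phi(2^{-j})=0$ for all $j$, and $U$ has a boundary point.
\end{example}

\begin{example}[Regularity of the image]
Let $X=\R^n$ with $N=n$, and consider $\Phi(x)=(x,f(x))$ near the origin. If $n<p<\infty$ and $1-n/p<\beta<1$, then $f=|x|^{1+\beta}$ gives a $p$-regular immersion whose image is no better than $C^{1,\beta}$. If $n\ge2$, then $f=x_1x_2\log|x|$ gives an $\infty$-regular immersion whose image is not $C^{1,1}$. Also for $n\ge2$, the Lipschitz function $f=x_1\sin(\log\log|x|^{-1})$ satisfies $|\nabla^2f|\le C(|x|\log|x|^{-1})^{-1}$. It gives an $n$-regular immersion whose image is not $C^1$.
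\end{example}

\begin{example}[A harmonic immersion without Reifenberg flatness]\label{ex:nonflat}
Let $3\le n<N<\infty$ and put $c:=(n-2)(N-2)/(N-n)$. For a function $v$ on $\R^n$ which is bounded between two positive constants, let $X_v$ be $\R^n$ with the metric $v^{2/c}g_{\R^n}$ and the measure $v^{2/c}\di x$. This is a time change of $\R^n$, as in \cite{Sturm}. If $v=e^{cf}$ is smooth, the formulas for conformal changes show that the $N$-Bakry-\'Emery Ricci tensor of $X_v$ is
\[
-(\Delta_{\R^n}f)\,g_{\R^n}-c\,\di f\otimes\di f\ \ge\ -\frac{\Delta_{\R^n}v}{cv}\,g_{\R^n}.
\]
So $X_v$ is an $\RCD(0,N)$ space if $v$ is smooth and superharmonic.

The function $v_0(x):=(1+|x|^2)^{-(n-2)/2}$ is superharmonic. Put $z_j:=(2^{-j},0,\ldots,0)$ and
\[
v(x):=1+\sum_{j=1}^\infty v_0\big(4^j(x-z_j)\big).
\]
The Euclidean balls $B_{2^{-j-2}}(z_j)$ are disjoint, and outside the $j$-th ball the $j$-th term is at most $2^{-(j-2)(n-2)}$. Hence the partial sums are uniformly bounded, and they converge locally uniformly away from the origin. The corresponding spaces pmGH-converge to $X_v$, which is therefore an $\RCD(0,N)$ space. Its Cheeger energy is the Euclidean Dirichlet energy. Thus the identity map $X_v\to\R^n$ is harmonic, and it satisfies (\ref{eq:ab}).

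On the other hand, $v(z_j+4^{-j}x)\to v(0)+v_0(x)$ locally uniformly. So the rescalings at $(z_j,4^{-j})$ converge to $X_{v(0)+v_0}$, up to a constant factor in the measure. By Liouville's theorem on conformal maps this space is not isometric to $\R^n$, since its conformal factor is not constant. Therefore (\ref{eq:reif}) fails at the origin.
\end{example}

\end{document}
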